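\documentclass[twocolumn,aps,prl]{revtex4}

\usepackage{amsmath,amssymb,amsfonts,bm}

\renewcommand{\d}{{\rm d}}
\newcommand{\w}{\omega}
\newcommand{\B}{\mbox{\tiny B}}
\newcommand{\tS}{\mbox{\tiny S}}
\newcommand{\T}{\mbox{\tiny T}}
\newcommand{\SB}{\mbox{\tiny SB}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{{\rm tr}}
\newcommand{\nl}{\nonumber \\}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Eq}[1]{Eq.\,(\ref{#1})}
\newcommand{\Eqs}[1]{Eqs.\,(\ref{#1})}
\allowdisplaybreaks[1]

\begin{document}

\title{Sharp bound and turnovers of the subdivision potential in nanothermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The subdivision potential $\varepsilon$ measures the non-extensiveness of a small system. It has been conjectured to show a universal turnover at a temperature near the characteristic frequency of the system. We treat an arbitrary finite quantum system, coupled through an operator $Q$ to a harmonic bath with reorganization energy $\eta/2$. At every temperature and coupling, we prove that $|\varepsilon|\le\eta\,{\rm Var}(Q)/8$, with an optimal constant. We also obtain the exact high--temperature law, including its sign. A turnover exists unless $\varepsilon$ vanishes identically, but its conjectured position is not universal. Weak coupling produces a minimum at $T\simeq\Omega_\ast/\ln(\Omega_\ast/\eta)$, where $\Omega_\ast$ is an excitation energy, and strong coupling produces a maximum at $T$ of order $\eta$. In the Drude spin--boson model, all turnovers move to zero temperature as $\eta\to0$.
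\end{abstract}
\maketitle

\paragraph{Introduction --}The thermodynamics of a small system depends on how it is attached to its surroundings. Hill described the resulting non-extensiveness by one additional quantity, the \emph{subdivision potential} $\varepsilon$ \cite{Hil62}. For an open system, $\varepsilon$ can be expressed through a temperature--dependent Hamiltonian $H_{\tS}(\beta)$, also called the Hamiltonian of mean force \cite{Elc57,Mig20,Tal20}.

We set $\hbar=k_B=1$ and $\beta=1/T$. A system of finite dimension $d$ is coupled to a harmonic bath,
\be\label{Ht}
H_{\T}=H_{\tS}+H_{\SB}+h_{\B},\qquad H_{\SB}=Q\sum_jc_j\hat x_j,
\ee
with $h_{\B}=\frac12\sum_j\w_j(\hat p_j^2+\hat x_j^2)$. Both $H_{\tS}$ and the dimensionless $Q$ are arbitrary Hermitian matrices, and the lowest eigenvalue of $H_{\tS}$ is set to zero. The spectral density $J(\w)=\frac{\pi}{2}\sum_jc_j^2\delta(\w-\w_j)$ enters through
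\be\label{mu}
\mu(\d\w)=\frac{2J(\w)}{\pi\w}\,\d\w,\qquad \eta=\int_0^\infty\!\mu(\d\w)<\infty .
\ee
The reorganization energy is $\eta/2$. Whenever $\eta$ is varied, the shape $\bar\mu=\mu/\eta$ is kept fixed. Let
\be
R\equiv e^{-\beta H_{\tS}(\beta)}=\frac{\tr_{\B}e^{-\beta H_{\T}}}{\tr_{\B}e^{-\beta h_{\B}}},
\ee
and put $Z=\tr R$, $\rho_{\tS}=R/Z$ and $F=-T\ln Z$. Su \emph{et al.}\ \cite{Su21} wrote the subdivision potential as
\be\label{key}
\varepsilon=\beta\la\partial_\beta H_{\tS}(\beta)\ra=T(S_{\rm therm}-S_{\rm vN}),
\ee
where $S_{\rm therm}=-\partial_TF$ and $S_{\rm vN}=S(\rho_{\tS})\equiv-\tr\rho_{\tS}\ln\rho_{\tS}$. They evaluated it for a spin--boson model, found a turnover close to the spin frequency, and conjectured that this feature is universal.

The two entropies in \Eq{key} have been compared for the damped oscillator \cite{Hor08,Hil11}, through general identities \cite{Hsi17,Tal20}, and numerically \cite{Sak20}. Their difference can be removed by redefining $H_{\tS}(\beta)$ \cite{Gon25}. Expansions of $\rho_{\tS}$ and $H_{\tS}(\beta)$ are known for weak coupling, ultrastrong coupling and high temperature \cite{Cre21,Tim22}. To our knowledge, these works give no sharp general bound on $\varepsilon$ and do not decide the conjecture.

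Here we derive such a bound, \Eq{main}, and the high--temperature law, \Eq{highT}. By a turnover we mean a strict local extremum of $\varepsilon(T)$. We prove its existence, locate it at strong and weak coupling in \Eqs{strong} and (\ref{Tstar}), and disprove its conjectured position in the model of Ref.\,\cite{Su21}.

\paragraph{Subdivision potential bounded by the reorganization energy --}We first take finitely many bath modes. Averages refer to the total Gibbs state $\rho_{\T}$. Let $\rho^0_{\B}$ be the Gibbs state of the bare bath, $\Delta h=\la h_{\B}\ra-\tr_{\B}(h_{\B}\rho_{\B}^0)$, and $D(\rho\|\rho')=\tr\rho(\ln\rho-\ln\rho')$. Since $S_{\rm therm}=S(\rho_{\T})-S(\rho^0_{\B})$, \Eq{key} becomes $\varepsilon=\varepsilon_+-\varepsilon_-$, with
\begin{align}
\varepsilon_+&=-\tfrac12\la H_{\SB}\ra-TD(\rho_{\T}\|\rho_{\tS}\otimes\rho^0_{\B}),\label{ep}\\
\varepsilon_-&=-\tfrac12\la H_{\SB}\ra-\Delta h.\label{em}
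\end{align}

Write $\delta O=O-\la O\ra$ and $O(\tau)=e^{\tau H_{\T}}Oe^{-\tau H_{\T}}$. The variance $v=\la\delta Q^2\ra$ is positive unless $Q$ is a multiple of the identity, in which case $\varepsilon=0$. Define $g(\tau)=\la\delta Q(\tau)\delta Q\ra/v$ on $[0,\beta]$, and extend it periodically. The spectral representation shows that $g$ is even and is a positive combination of exponentials on $[0,\beta]$. Its Fourier coefficients $g_n$, at $\nu_n=2\pi nT$, are nonnegative and sum to $g(0)=1$. Hence
\be\label{G}
G(\w)\equiv\w\!\int_0^\infty\!\!\d\tau\,e^{-\w\tau}g(\tau)=\sum_{n\in\mathbb Z}\frac{g_n\w^2}{\w^2+\nu_n^2}
\ee
is nondecreasing and lies in $[0,1]$. We will show that
\be\label{pm}
0\le\varepsilon_\pm\le\frac v2\int\!\mu(\d\w)\,G(\w)[1-G(\w)].
\ee

Consider $\varepsilon_-$ first. As usual for Gaussian baths \cite{Gon20}, bath averages follow from system correlations. Each mode obeys
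\[
\partial_\tau^2\hat x_j=\w_j^2\hat x_j+\w_jc_jQ,
\]
so $\la\hat x_j\ra=-c_j\la Q\ra/\w_j$. Let $X(\tau)=\la\delta\hat x_j(\tau)\delta Q\ra$, and let $Y(\tau)$ be $\la\delta\hat x_j(\tau)\delta\hat x_j\ra$ minus its bare value. Both satisfy periodic boundary conditions. For $X$, this is because $Q$ commutes with $\hat x_j$ and $\hat p_j$. For $Y$, the term $[\hat x_j,\hat p_j]$ cancels in the difference. With $\phi(\tau)=e^{-\w_j|\tau|}/(2\w_j)$, the solutions are the convolutions $X=-\w_jc_jv\,\phi\ast g$ and $Y=-\w_jc_j\,\phi\ast X$. Therefore
\be\label{XY}
X(0)=-\frac{c_jv}{\w_j}G,\qquad Y(0)=\frac{c_j^2v}{2\w_j^2}(2G-\w_jG'),
\ee
where $G$ is evaluated at $\w_j$. The virial relation $\w_j\la\hat p_j^2\ra=\w_j\la\hat x_j^2\ra+c_j\la\hat x_jQ\ra$ then gives
\begin{align}
-\la H_{\SB}\ra&=\int\!\mu(\d\w)\big[\la Q\ra^2+vG\big],\label{HSB}\\
\Delta h&=\frac12\int\!\mu(\d\w)\big[\la Q\ra^2+v(G-\w G')\big].\nonumber
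\end{align}
It follows that
\be\label{emG}
\varepsilon_-=\frac v2\int\!\mu(\d\w)\,\w G'(\w)\ge0 .
\ee

On $[0,\beta]$, the function $-\ln g$ is concave, symmetric about $\beta/2$, and zero at both ends. On the real line it is thus a concave nondecreasing function of the distance to $\beta\mathbb Z$, and so it is subadditive:
\[
g(\tau+\tau')\ge g(\tau)g(\tau').
\]
Multiplying by $\w^2e^{-\w(\tau+\tau')}$ and integrating over $\tau,\tau'>0$ yields $G-\w G'\ge G^2$. This proves \Eq{pm} for $\varepsilon_-$.

To bound $\varepsilon_+$ from above, measure $Q$. The outcome $q$ has probability $p_q$ and leaves the bath in a state $\rho_q$, with mean positions $\la\hat x_j\ra_q$. Monotonicity of the relative entropy gives
\begin{align*}
TD(\rho_{\T}\|\rho_{\tS}\otimes\rho^0_{\B})&\ge T\sum_qp_qD(\rho_q\|\rho^0_{\B})\\
&\ge\frac12\sum_{j,q}\w_jp_q\la\hat x_j\ra_q^2 .
\end{align*}
The second step holds because displacing $\rho_q$ to $\la\hat x_j\ra_q=0$ preserves its entropy and lowers its energy by $\frac12\sum_j\w_j\la\hat x_j\ra_q^2$. By the Cauchy--Schwarz inequality, $\sum_qp_q\la\hat x_j\ra_q^2\ge\la\hat x_j\ra^2+X(0)^2/v$. The last expression is therefore at least $\frac12\int\mu(\d\w)[\la Q\ra^2+vG^2]$. Together with \Eq{HSB}, this is the required upper bound.

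It remains to show $\varepsilon_+\ge0$. We use the conditional entropy power inequality of De Palma and Trevisan \cite{DeP18}. Let $A$ and $A'$ be $N$--mode bosonic systems of finite energy, conditionally independent given a memory ${\rm S}$ of finite entropy. If $A''$ is the output of a beam splitter of transmissivity $t\in[0,1]$, then
\[
e^{S(A''|{\rm S})/N}\ge t\,e^{S(A|{\rm S})/N}+(1-t)\,e^{S(A'|{\rm S})/N},
\]
where $S(A|{\rm S})=S(A{\rm S})-S({\rm S})$. By convexity of the exponential, $S(A''|{\rm S})\ge tS(A|{\rm S})+(1-t)S(A'|{\rm S})$.

Apply this to $\rho_{\T}\otimes\rho^0_{\B}$, mixing the bath with an independent bare copy. The resulting system--bath state $\rho_t$ satisfies
\begin{align*}
T[S(\rho_t)-S(\rho_{\T})]&\ge-(1-t)\varepsilon,\\
{\rm Tr}\,H_{\T}(\rho_t-\rho_{\T})&=-(1-\sqrt t)\la H_{\SB}\ra-(1-t)\Delta h .
\end{align*}
Since $\rho_{\T}$ minimizes the free energy, the second left--hand side is not smaller than the first. Thus $\varepsilon\ge\Delta h+\la H_{\SB}\ra/(1+\sqrt t)$, and $t\to1$ gives $\varepsilon\ge-\varepsilon_-$, that is, $\varepsilon_+\ge0$. This step is an equilibrium version of the relative entropy contraction of De Palma and Huber \cite{Hub18}. The comparison of free energies follows the proof of the thermal area law \cite{Wol08}.

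Equation (\ref{pm}) is now established. As $G(1-G)\le1/4$,
\be\label{main}
|\varepsilon(T)|\le\frac{\eta}{8}\big(\la Q^2\ra-\la Q\ra^2\big)
\ee
at every temperature and coupling. The constant is optimal, as shown below \Eq{e10}. If several independent baths couple through commuting operators $Q_\alpha$, one measures these jointly, and the same proof gives $|\varepsilon|\le\sum_\alpha\eta_\alpha v_\alpha/8$. For baths attached to surface sites, the non-extensiveness is thus bounded by the contact area, whatever the size and Hamiltonian of the system.

\paragraph{Wick series --}To study the temperature dependence, we rescale imaginary time to $u\in[0,1]$. Put $K=\beta H_{\tS}$ and
\begin{align*}
C(u)&=\beta\!\int\!\mu(\d\w)\,k_{\beta\w}(u),\qquad \tilde C=\beta\partial_\beta C-C,\\
k_y(u)&=\frac y2\sum_{l\in\mathbb Z}e^{-y|u+l|}.
\end{align*}
The kernel $k_y$ has Fourier coefficients $y^2/(y^2+4\pi^2n^2)$, so $\int_0^1\tilde C=0$. For $y>0$, the $L^1[0,1]$ norms of $k_y-1$ and $y\partial_yk_y$ are $O(\min\{y^2,1\})$. Wick's theorem gives
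\begin{align}\label{wick}
R[K,C]=\sum_{m=0}^\infty\frac{1}{2^mm!}&\int_{[0,1]^{2m}}\!\!\d u\prod_{i=1}^mC(u_{2i-1}-u_{2i})\nl
&\times e^{-K}\,\mathcal T\prod_{i=1}^{2m}e^{u_iK}Qe^{-u_iK},
\end{align}
where $\mathcal T$ places larger $u_i$ to the left.

For ${\rm Re}\,\beta>0$, the $m$th term is bounded by $(\|C\|_1\|Q\|^2/2)^m/m!$, and $\|C\|_1\le\eta|\beta|^2/{\rm Re}\,\beta$. For a general matrix $K$, the bound acquires a factor $e^{\|K\|}$. So $R$ is an entire function of $K$ and $C\in L^1$, and is analytic in $\beta$. For real $\beta$, Jensen's inequality in the number basis of the bath gives $\la\psi|R|\psi\ra\ge e^{-\la\psi|K|\psi\ra}$ for unit vectors $\psi$. Consequently
\be\label{Zb}
R>0,\qquad 1\le Z\le d\,e^{\beta\eta\|Q\|^2/2},
\ee
and $\varepsilon$ is real analytic in $T$ and $\eta$.

Equation (\ref{key}) reads $\beta\varepsilon=\tr\rho_{\tS}\ln R-\beta\partial_\beta\ln Z$. Scaling $(K,C)$ by $z$ amounts to $H_{\tS}\to zH_{\tS}$ and $H_{\SB}\to\sqrt zH_{\SB}$. Comparison with \Eqs{ep} and (\ref{em}) therefore gives
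\begin{align}
\beta\varepsilon_+&=Z^{-1}\tr\big\{R\ln R-\partial_zR[zK,zC]\big\}_{z=1},\label{epW}\\
\beta\varepsilon_-&=\partial_z\ln\tr R[K,C+z\tilde C]\big|_{z=0}.\label{emW}
\end{align}
Discretizing any finite measure $\mu$ approximates $C$ and $\tilde C$ in $L^1$. The function $g$, given by \Eq{wick} with two more insertions, then converges uniformly. All results above thus extend to continuous baths. For a static bath, $\tilde C\to0$, and we obtain $\varepsilon=\varepsilon_+\ge0$.

Two properties of these functionals will be needed. First, both are $O(\|K\|^2)$. Indeed, if $[K,Q]=0$, then $R=\exp(-K+\frac12Q^2\int C)$ and both vanish. They are also invariant under $K\to e^{i\theta Q}Ke^{-i\theta Q}$. Averaging over $\theta$ shows that their linear terms involve only the part of $K$ commuting with $Q$, and so these vanish too.

Second, \Eq{epW} is $O(\|C\|_1^2)$. It vanishes at $C=0$, and the $m=1$ term of \Eq{wick} is
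\be\label{R1}
R_1=\!\int_0^1\!\!\d u\,C(u)\!\int_0^{1-u}\!\!\!\d t\,e^{-(1-u-t)K}Qe^{-uK}Qe^{-tK}.
\ee
With $f(u)=\tr[e^{-(1-u)K}Qe^{-uK}Q]$, the first--order part of the trace in \Eq{epW} is
\begin{align*}
&-\tr KR_1-\partial_z\tr R_1[zK,C]\big|_{z=1}\\
&\qquad=-\int_0^1\!\d u\,C(u)\,u(1-u)f'(u)=0,
\end{align*}
because $C$ and $f$ are symmetric under $u\to1-u$. Near $K=C=0$, we conclude that
\begin{align}
\beta\varepsilon_+&=O(\|K\|^2\|C\|_1^2),\label{ordp}\\
\beta\varepsilon_-&=\frac{\int_0^1\tilde Cf\,\d u}{2\,\tr e^{-K}}+O(\|K\|^2\|C\|_1\|\tilde C\|_1).\label{ordm}
\end{align}

\paragraph{Turnover at strong coupling --}Assume $[H_{\tS},Q]\ne0$. We evaluate \Eq{epW} to second order in $K$ for a constant kernel $C=a>0$. In the eigenbasis of $Q$, with eigenvalues $q_i$, set
\begin{align*}
\Theta_{ij}(u)&=\tfrac a2[(1-u)q_i^2+uq_j^2],\\
W_{ij}(u)&=\tfrac a2u(1-u)(q_i-q_j)^2,
\end{align*}
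and $\ell_{ij}=\int_0^1e^{\Theta_{ij}}\d u$. An overbar denotes the average with weight $e^{\Theta_{ij}}\d u/\ell_{ij}$.

Here $R$ is the average of $e^{-K+\sqrt a\,\xi Q}$ over a standard normal variable $\xi$. Its expansion in $K$ has $R^{(0)}=e^{aQ^2/2}$ and
\begin{align*}
R^{(1)}_{ij}&=-K_{ij}\,\ell_{ij}\,\overline{e^{-W_{ij}}},\\
R^{(2)}_{ii}&=\sum_j|K_{ij}|^2\ell_{ij}\,\overline{(1-u)e^{-W_{ij}}}.
\end{align*}
The second--order part of $\tr R\ln R$ is
\[
\sum_iR^{(2)}_{ii}\big(1+\tfrac a2q_i^2\big)+\frac12\sum_{ij}\frac{|R^{(1)}_{ij}|^2}{\ell_{ij}} .
\]
After symmetrizing in $i$ and $j$, the first sum equals $\frac12\sum_{ij}|K_{ij}|^2\ell_{ij}\overline{(1+\Theta_{ij})e^{-W_{ij}}}$. The second--order part of $\partial_z\tr R$ has the same form, with $1+\Theta_{ij}$ replaced by $2+\Theta_{ij}-W_{ij}$. Hence \Eq{epW} equals $\beta^2\Psi(a)+O(\|K\|^3)$, where
\begin{align}\label{Psi}
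\Psi(a)={}&\frac{1}{2Z_a}\sum_{ij}|(H_{\tS})_{ij}|^2\ell_{ij}\nl
&\times\Big[\big(\overline{e^{-W_{ij}}}\big)^2-\overline{(1-W_{ij})e^{-W_{ij}}}\Big]
\end{align}
and $Z_a=\sum_ie^{aq_i^2/2}$.

For small $a$, the bracket is
\[
(\overline{W_{ij}})^2-\tfrac12\overline{W_{ij}^2}+O(a^3)=\frac{a^2(q_i-q_j)^4}{360}+O(a^3).
\]
With $\|O\|_2^2=\tr O^\dagger O$, this gives
\be\label{smalla}
\Psi(a)=\frac{a^2}{720d}\big\|[Q,[Q,H_{\tS}]]\big\|_2^2+O(a^3),
\ee
whose leading coefficient is positive.

For $a\to\infty$ we have $a\Psi(a)\to0$, as is seen term by term. Terms with $q_i=q_j$ vanish. If $q_i^2\ne q_j^2$, then $a\ell_{ij}/Z_a$ is bounded, and $W_{ij}$ converges in law to an exponential variable with some mean $r$. Both terms in the bracket then tend to $(1+r)^{-2}$. If $q_i=-q_j\ne0$, then $\ell_{ij}\le Z_a$ and the weight is uniform. The first term is $O(a^{-2})$, and $a$ times the second tends to a multiple of $\int_0^\infty(1-y)e^{-y}\d y=0$.

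Now let $\eta\to\infty$ at $T=\eta/a$. Then $K\to0$, while $C\to a$ and $\tilde C\to0$ in $L^1$ by dominated convergence. Since both functionals are $O(\|K\|^2)$,
\be\label{strong}
\lim_{\eta\to\infty}\eta\,\varepsilon(\eta/a)=a\Psi(a),
\ee
uniformly for $a$ in compact subsets of $(0,\infty)$. The right--hand side is positive for small $a$ and vanishes at both ends. For every bath shape, $\varepsilon$ therefore has a \emph{positive maximum} at a temperature of order $\eta$, with height of order $1/\eta$.

\paragraph{High--temperature law and existence of a turnover --}At fixed $\eta$ and $\beta\to0$, we have $C/\beta\to\eta$ in $L^1$. By \Eqs{ordp} and (\ref{smalla}), $T^3\varepsilon_+$ tends to $\eta^2\|[Q,[Q,H_{\tS}]]\|_2^2/(720d)$.

For $\varepsilon_-$, suppose that $\kappa=\lim_{\w\to\infty}\w J(\w)$ exists and is finite. Baths with a sharp or exponential cutoff have $\kappa=0$. Substituting $y=\beta\w$ gives
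\[
\frac{\tilde C}{\beta^2}=\frac2\pi\int_0^\infty\!\d y\,[\w J(\w)]_{\w=y/\beta}\,\frac{\partial_yk_y}{y}.
\]
Any bounded frequency range contributes $O(\beta)$, and dominated convergence applies to the rest. The $L^1$ limit has Fourier coefficients $\kappa/(2\pi|n|)$ for $n\ne0$. Moreover,
\[
f(u)={\rm const}-\tfrac12u(1-u)\|[Q,K]\|_2^2+O(\|K\|^3),
\]
and $-\frac12u(1-u)$ has Fourier coefficients $(2\pi n)^{-2}$ for $n\ne0$. Inserting these into \Eq{ordm}, we arrive at
\begin{align}\label{highT}
\lim_{T\to\infty}T^3\varepsilon={}&\frac{\eta^2}{720d}\big\|[Q,[Q,H_{\tS}]]\big\|_2^2\nl
&-\frac{\zeta(3)\kappa}{8\pi^3d}\big\|[Q,H_{\tS}]\big\|_2^2 .
\end{align}
The entropies thus differ only at order $T^{-4}$. For $\kappa=0$ and $[H_{\tS},Q]\ne0$, the subdivision potential is positive at high temperature, however weak the coupling.

The existence of a turnover now follows. For any bath, \Eqs{ordp} and (\ref{ordm}) give $\varepsilon\to0$ as $T\to\infty$. By \Eq{Zb}, $F$ is bounded at low temperature. The mean value theorem in the variable $\ln T$ then provides a sequence $T_k\to0$ along which $T\partial_TF\to0$. Since $0\le S_{\rm vN}\le\ln d$, also $\varepsilon(T_k)\to0$. Being analytic, \emph{$\varepsilon$ either vanishes identically or has a turnover}.

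The first alternative holds if $[H_{\tS},Q]=0$. Otherwise, \Eq{highT} excludes it at every $\eta>0$ when $\kappa=0$. When $\kappa>0$, it does so at all but one $\eta$, because $\kappa\propto\eta$.

\paragraph{Turnover at weak coupling --}Let $H_{\tS}$ have levels $0=\Omega_0<\Omega_1\le\Omega_2\le\cdots$, and put $r_k=|\la k|Q|0\ra|^2$ for $k\ge1$. We assume that some $r_k$ is nonzero, and denote by $\Omega_\ast$ the largest $\Omega_k$ with $r_k>0$.

At fixed $T$, we have $\varepsilon_+=O(\eta^2)$. Equation (\ref{emG}) then gives $\varepsilon=\eta\varepsilon_1(T)+O(\eta^2)$, with
\begin{align}\label{e1}
\varepsilon_1(T)&=-\frac12\int_0^\infty\!\d\tau\,M(\tau)\,v^0g^0(\tau),\\
M(\tau)&=\int\!\bar\mu(\d\w)\,\w(1-\w\tau)e^{-\w\tau}.\nonumber
\end{align}
The superscript $0$ refers to the uncoupled system, and $\int_0^\infty|M|\le2$. At low temperature, uniformly in $\tau$,
\[
v^0g^0(\tau)=\sum_kr_k\sum_{l\in\mathbb Z}e^{-\Omega_k|\tau-l\beta|}+O(e^{-\beta\Omega_1}).
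\]
Only $l=0$ contributes as $T\to0$, so that
\be\label{e10}
\varepsilon_1(0)=-\frac12\sum_kr_k\int\!\bar\mu(\d\w)\frac{\w\Omega_k}{(\w+\Omega_k)^2}.
\ee
Take $H_{\tS}=\Omega_1(1+\hat\sigma_x)/2$, $Q=\hat\sigma_z$, and a single mode at $\w=\Omega_1$. Then $v\le1$ and $\varepsilon_1(0)=-1/8$. The constant in \Eq{main} is therefore optimal.

Assume next that $J(\w)/\eta\simeq\alpha\w^s$ as $\w\to0$, with $\alpha,s>0$. This covers Ohmic, sub--Ohmic and super--Ohmic baths. For large $\tau$,
\[
M(\tau)\simeq-\frac{2\alpha}{\pi}s\,\Gamma(s+1)\,\tau^{-1-s}.
\]
The terms $l\ge1$ are concentrated near $\tau=l\beta$, and those with $l<0$ are exponentially small. Summing them yields
\be\label{rise}
\varepsilon_1(T)-\varepsilon_1(0)\simeq b\,T^{1+s},
\ee
with $b=\frac{2\alpha}{\pi}s\Gamma(s+1)\zeta(s+1)\sum_kr_k/\Omega_k>0$.

The first--order term thus increases from $T=0$. The turnover comes from the failure of this expansion at low temperature. To control it, set $L=\ln(\Omega_\ast/\eta)$ and $T=x/L$, and let $\eta\to0$ at fixed $x>0$. We call a quantity negligible if it is $O(\eta^{1+\delta})$ for some $\delta>0$. Start from the identity
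\begin{align*}
\varepsilon={}&TD(\rho_{\tS}\|\rho^0_{\tS})\\
&+T\big[\ln(Z/Z^0)-\tr\rho_{\tS}K-\beta\partial_\beta\ln Z\big].
\end{align*}
By \Eq{wick}, $R=e^{-K}+R_1+O(\eta^2L^2)$ with $R_1=O(\eta L)$. By Cauchy's estimate, applying $\beta\partial_\beta$ preserves these orders. As $Z\ge1$, the second line equals its term linear in $\eta$, up to $O(\eta^2L^2)$. That term is $\eta\varepsilon_1(T)$, since $D=O(\eta^2)$ at fixed $T$. Hence
\be\label{unif}
\varepsilon=\eta\varepsilon_1(T)+TD(\rho_{\tS}\|\rho^0_{\tS})+O(\eta^2L^2),
\ee
locally uniformly in $x$. To estimate $D$, we use the diagonal elements of \Eq{R1},
\begin{align}\label{diag}
\la k|R_1|k\ra={}&\sum_l|\la k|Q|l\ra|^2\int_0^1\!\d u\,(1-u)C(u)\nl
&\times e^{-\beta[(1-u)\Omega_k+u\Omega_l]}.
\end{align}

Suppose first that $x<\Omega_\ast$, and choose $k$ with $\Omega_k=\Omega_\ast$ and $r_k>0$. Keeping only $l=0$ and using $k_y(u)\ge\frac y2e^{-y(1-u)}$, we bound \Eq{diag} from below by
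\[
\frac{r_k}{2}\int\!\mu(\d\w)\int_0^\beta\!\d\tau\,\w\tau\,e^{-(\w+\Omega_\ast)\tau}.
\]
The population $p$ of this level is thus at least a constant times $\eta$, whereas its bare value is $p^0=O(\eta^{\Omega_\ast/x})$. Measuring this level gives $D\ge p\ln(p/p^0)-p$. Therefore $TD\ge c(x)\eta$ for small $\eta$, with $c(x)>0$.

Suppose instead that $x>\Omega_\ast$, with $x$ below the next higher level, if there is one. Let $\Pi$ project onto the levels up to $\Omega_\ast$. Let $w$ and $w^0$ be the weights of $1-\Pi$ in $\rho_{\tS}$ and $\rho_{\tS}^0$. For $\Omega_k>\Omega_\ast$, the factor $e^{-\beta\Omega_k}$ is negligible. The $l=0$ term of \Eq{diag} is absent, and the others are $O(\eta Le^{-\beta\Omega_1})$. So $w$ and $w^0$ are negligible. With $\varrho=\Pi\rho_{\tS}\Pi$ and $\varrho_0=\Pi\rho^0_{\tS}\Pi$, we have
\begin{align*}
D(\rho_{\tS}\|\rho^0_{\tS})\le{}&H_2(w)+w(\|K\|+\ln d)\\
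&+\tr\big[(\varrho-\varrho_0)^2\varrho_0^{-1}\big]+w^0 .
\end{align*}
Here the binary entropy $H_2(w)$ bounds the entropy gained by deleting the off--diagonal blocks \cite{Lin72}. The second term bounds the block $1-\Pi$. The last two bound the block $\Pi$, by $\ln y\le y-1$. The trace is $O(\eta^{2-\Omega_\ast/x}L^2)$, so $D$ is negligible.

Now choose $x_1<\Omega_\ast<x_2<x_3$, all close to $\Omega_\ast$. By \Eqs{rise} and (\ref{unif}), the difference $\varepsilon(x/L)/\eta-\varepsilon_1(0)$ exceeds a positive constant at $x_1$. At $x_2$ and $x_3$ it equals $b(x/L)^{1+s}[1+o(1)]$. For small $\eta$, the value at $x_2$ is therefore the lowest of the three, and $\varepsilon$ has a minimum between $x_1/L$ and $x_3/L$. Since the $x_i$ can be taken arbitrarily close to $\Omega_\ast$, there is a \emph{negative minimum} with
\be\label{Tstar}
T_\ast=\frac{\Omega_\ast[1+o(1)]}{\ln(\Omega_\ast/\eta)},\qquad
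\frac{\varepsilon(T_\ast)}{\eta}\to\varepsilon_1(0).
\ee
The depth follows from \Eq{unif}, $D\ge0$, and the value at $x_2$. The turnover occurs where the thermal population $e^{-\Omega_\ast/T}$ becomes comparable, on a logarithmic scale, to the population induced by the bath.

\paragraph{Example --}We return to the model of Ref.\,\cite{Su21}. Up to a constant, $H_{\tS}=E\hat\sigma_z+V\hat\sigma_x$ with $V\ne0$. Further, $Q=\hat\sigma_z$ and $J(\w)=\eta\gamma\w/(\w^2+\gamma^2)$. This $\eta$ agrees with \Eq{mu}, and $\kappa=\eta\gamma$. The characteristic frequency is $\Omega_\ast=\Omega_{\tS}=2\sqrt{E^2+V^2}$.

Equations (\ref{main}) and (\ref{highT}) become $|\varepsilon|\le\eta(1-\la\hat\sigma_z\ra^2)/8$ and
\be
\lim_{T\to\infty}T^3\varepsilon=\frac{V^2\eta}{45}(\eta-\eta_c),\quad \eta_c=\frac{45\zeta(3)}{2\pi^3}\gamma .
\ee
The high--temperature sign reverses at $\eta_c\approx0.872\gamma$, independently of $E$ and $V$.

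To decide the conjecture, we must exclude any further turnover near $\Omega_{\tS}$. For $n\ne0$, the bare spin has
\[
v^0g^0_n=\frac{8V^2T\tanh(\Omega_{\tS}/2T)}{\Omega_{\tS}(\Omega_{\tS}^2+\nu_n^2)}.
\]
Equations (\ref{G}) and (\ref{emG}) then give
\be\label{e1sb}
\varepsilon_1(T)=-\frac{4\gamma V^2}{\pi\Omega_{\tS}}\tanh\frac{\Omega_{\tS}}{2T}\,\sum_{n\ge1}\frac{\varphi(\nu_n)\chi(\nu_n)}{n},
\ee
where $\varphi(\nu)=\nu^2/(\Omega_{\tS}^2+\nu^2)$ and $\chi(\nu)=(\gamma+\nu)^{-2}$.

We claim that $\varepsilon_1'(T)>0$ at all temperatures. The hyperbolic tangent decreases with $T$. It thus suffices to show that the derivative of the sum with respect to $\nu_1$, namely $\sum_n(\varphi\chi)'(\nu_n)$, is negative. Put $y=\Omega_{\tS}/\nu_1$ and $U_n=\nu_1\sum_{m=1}^n\varphi'(\nu_m)$, with $U_0=0$. We use the telescoping estimate from Makai's proof of Mathieu's inequality \cite{Mak57},
\[
\frac{2m}{(m^2+y^2)^2}<\frac{1}{m^2-m+y^2}-\frac{1}{m^2+m+y^2}.
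\]
It gives $U_n\le1-y^2/(n^2+n+y^2)$. By convexity of the reciprocal,
\[
\tfrac12(U_n+U_{n-1})<1-\frac{y^2}{n^2+y^2}=\varphi(\nu_n).
\]
Since $|\chi'|$ is convex, the trapezoidal rule overestimates its integral. Summation by parts therefore yields
\begin{align*}
\sum_{n\ge1}\varphi'(\nu_n)\chi(\nu_n)&=\sum_{n\ge1}U_n\frac{\chi(\nu_n)-\chi(\nu_{n+1})}{\nu_1}\\
&\le\sum_{n\ge1}\frac{U_n+U_{n-1}}{2}\,|\chi'(\nu_n)|\\
&<-\sum_{n\ge1}\varphi(\nu_n)\chi'(\nu_n),
\end{align*}
which proves the claim.

Termwise differentiation of \Eq{e1sb} also shows that $T^4\varepsilon_1'(T)$ has a positive limit as $T\to\infty$. Thus, for any $T_0>0$, we have $\varepsilon_1'\ge c\,T^{-4}$ on $[T_0,\infty)$ with some $c>0$. On the other hand, \Eqs{ordp} and (\ref{ordm}) give $\varepsilon-\eta\varepsilon_1=O(\eta^2|\beta|^3)$ for small complex $\beta$ with $|\arg\beta|\le\pi/4$. Cauchy's estimate at large $T$, and analyticity on the remaining compact interval, give
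\[
\partial_T(\varepsilon-\eta\varepsilon_1)=O(\eta^2T^{-4})\quad\text{on }[T_0,\infty).
\]
Consequently, for all $E$, $V\ne0$, $\gamma$ and $T_0$, there is an $\eta_0>0$ such that
\be\label{noturn}
\partial_T\varepsilon>0\quad\text{for all }T\ge T_0\text{ and }0<\eta<\eta_0 .
\ee

No fixed multiple of $\Omega_{\tS}$, however small, bounds the turnover temperature from below. The conjectured position is therefore false in the very model for which it was proposed. The drift in \Eq{Tstar} is only logarithmic. For the parameters of Ref.\,\cite{Su21}, $\ln(\Omega_{\tS}/\eta)\approx1.5$, so there is no conflict with the turnover observed there.

\paragraph{Summary --}For finite systems in harmonic baths, the subdivision potential is the difference of two nonnegative terms, each at most $\eta\,{\rm Var}(Q)/8$. This bounds $|\varepsilon|$ sharply at all temperatures and couplings. The competition between the two terms fixes the sign of the high--temperature law. A turnover exists whenever $\varepsilon$ is not identically zero, but its position depends on the coupling. There is a minimum near $\Omega_\ast/\ln(\Omega_\ast/\eta)$ at weak coupling, and a maximum at a temperature of order $\eta$ at strong coupling. We have not determined the best constant for positive $\varepsilon$ alone. Nor have we excluded $\varepsilon\equiv0$ at the single coupling where \Eq{highT} vanishes.

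\end{document}
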